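\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Le}{\mathcal L}
\newcommand{\T}{\mathbf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dive}{div}

\title{Existence and symmetry of energy-minimizing floating drops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
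We consider a drop of prescribed volume that floats on an unbounded bath under gravity. We prove that the energy has a minimizer for every volume and that every minimizer is rotationally symmetric, with no assumption on the regularity or topology of the interfaces. The proof combines reflections across bisecting planes with the balance of forces. We also show that the symmetry is broken in wide circular containers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the shape of a drop that floats at the surface of an unbounded bath. We write points of $\R^3$ as $(x,z)$, where $x\in\R^2$ and $z$ is the height. A \emph{configuration} is a partition $\E=(E_a,E_b,E_d)$ of $\R^3$, up to null sets, into sets of locally finite perimeter. They are occupied by the air, the bath and the drop, whose weights per unit volume are $\rho_a<\rho_b$ and $\rho_d$. The interface between the fluids $i$ and $j$ has tension $\sigma_{ij}>0$. Energy is measured relative to the undisturbed state $\E^0=(\{z>0\},\{z<0\},\emptyset)$:
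\begin{equation}\label{eq:energy}
\F(\E)\coloneqq\lim_{R\to\infty}\Big(\sum_{i<j}\sigma_{ij}\Ha^2(\partial^*E_i\cap\partial^*E_j\cap C_R)-\sigma_{ab}\pi R^2+\int_{C_R}(\rho-\rho^0)\,z\Big).
\end{equation}
Here $C_R=\{|x|<R\}$, the function $\rho$ equals $\rho_i$ on $E_i$, and $\rho^0$ is the corresponding function for $\E^0$. We assume the triangle inequalities
\begin{equation}\label{eq:triangle}
|\sigma_{ad}-\sigma_{bd}|\le\sigma_{ab}<\sigma_{ad}+\sigma_{bd}.
\end{equation}
The strict one prevents the drop from spreading into a film. A bubble at the surface of a liquid is the special case $\rho_d=\rho_a$, $\sigma_{ad}=2\sigma_{ab}=2\sigma_{bd}$.

For a drop resting on a \emph{solid} plane, rotational symmetry is classical. It was proved for minimizers by Gonzalez \cite{G}, using symmetrization, and for equilibria by Wente \cite{W}, using moving planes. A liquid support is deformed by the drop, and the location of the line where the three fluids meet is unknown. A horizontal section may contain all three fluids, and arranging them concentrically can increase the length of their boundaries. Schwarz symmetrization is therefore not available.

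For this reason the theory of floating drops has mostly taken the symmetry as a hypothesis. Elcrat, Neel and Siegel \cite{ENS} and Treinen \cite{T10} construct equilibria by matching rotationally symmetric solutions of the capillary equation. Treinen \cite{T11} proves symmetry for classical solutions that satisfy a priori assumptions on their geometry. On the variational side, Massari \cite{Mas} obtains minimizers for three fluids in a bounded container, and Blank, Elcrat and Treinen \cite{BET} study their triple junctions. In the absence of gravity, the minimality of the standard lens is the subject of \cite{ABV,BN}. Recent computations by Mault and Treinen \cite{MT}, for the planar model in a container, show that an asymmetric drop attached to the wall can have less energy than a centered one. To our knowledge, it has remained open whether \eqref{eq:energy} has minimizers among configurations of arbitrary shape, and whether they are symmetric. We answer both questions.

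If $\rho_d\notin[\rho_a,\rho_b]$, then $\F$ is unbounded below, as one sees by moving a round drop far up or far down. To cover such drops as well, we allow a constraint on their height. We fix a closed interval $J$ with non-empty interior and assume that
\begin{equation}\label{eq:J}
\text{either}\quad J=\R\ \text{ and }\ \rho_a\le\rho_d\le\rho_b,\qquad\text{or}\quad J\text{ is bounded}.
\end{equation}
A configuration is \emph{admissible} if $|E_d|<\infty$ and $E_d\subset\R^2\times J$. For these the limit in \eqref{eq:energy} exists in $(-\infty,+\infty]$, and we set
\begin{equation}\label{eq:problem}
e(V)\coloneqq\inf\big\{\F(\E)\colon\E\text{ admissible},\ |E_d|=V\big\}.
\end{equation}
We call $\E$ \emph{rotationally symmetric} if all three sets are invariant, up to null sets, under the rotations about one vertical line.

\begin{mainthm}
Assume \eqref{eq:triangle} and \eqref{eq:J}. For every $V>0$ the infimum in \eqref{eq:problem} is attained, and every minimizer is rotationally symmetric. The function $e$ is strictly concave.
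\end{mainthm}

It matters that the bath is unbounded. In Theorem~\ref{thm:container} we prove that in a sufficiently wide circular container with a neutral wall \emph{no} minimizer is rotationally symmetric. This is a three-dimensional counterpart of the symmetry breaking observed in \cite{MT}.

\begin{remark}
The theorem reduces \eqref{eq:problem} to a problem for curves in a half-plane. We do not claim that the minimizer is unique or that the drop is connected, and we make no statement about equilibria that are not minimizers.
\end{remark}

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} expresses $\F$ as the mass of a non-negative measure, and estimates the effect of reflecting and of cutting a configuration. In Section~\ref{sec:min} we first prove existence, following the concentration compactness principle of Lions \cite{Li}. We then obtain the symmetry in three steps:
\begin{enumerate}
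\item no shear force acts across a vertical plane that bisects the drop of a minimizer (Lemma~\ref{lem:shear});
\item if all planes through a vertical line bisect the drop, then the pressure is invariant under rotations about this line, and the pressure determines the three fluids (Proposition~\ref{prop:central});
\item two reflections reduce the general case to this one (Theorem~\ref{thm:symmetry}).
\end{enumerate}
Section~\ref{sec:container} treats containers.

Reflecting a minimizer across bisecting hyperplanes is a known technique. We refer to Hutchings \cite{H} for soap bubble clusters, and to Lopes \cite{Lo} and Mari\c{s} \cite{Mar} for integral functionals. Burchard, Carazzato and Topaloglu \cite{BCT} use it in an optimal transport problem, to show that no mass crosses such hyperplanes. From these works we take the passage to an extremizer with orthogonal planes of symmetry, and from \cite{H} also the proof of concavity. The arguments in \cite{H,Lo,Mar} rely on the smoothness of minimizers. Steps (1) and (2) use only the first variation, so we need no regularity theory for the interfaces or their junctions.

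\subsection*{Notation}
We write $\chi_i$ for the characteristic function of $E_i$, $\nabla\chi_i$ for its distributional gradient, $\nu_i$ for the unit normal on the reduced boundary $\partial^*E_i$, and $P$ for the perimeter. Lebesgue measure is denoted by $\Le^3$ or $|\cdot|$. The open half-spaces bounded by a vertical plane $H$ are $H^+$ and $H^-$. We say that $H$ \emph{bisects} the drop if $|E_d\cap H^+|=|E_d\cap H^-|$. Finally, $\kappa\coloneqq\rho_b-\rho_a>0$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Sets of finite perimeter}
We use the basic theory as presented in \cite{AFP,Mag}. This includes compactness, lower semicontinuity, slicing, the first variation of perimeter, and the isoperimetric inequality $P(E)\ge(36\pi)^{1/3}|E|^{2/3}$ for $|E|<\infty$. We also need the following facts about traces.

\begin{theorem}[{\cite[Sections 3.7 and 3.8]{AFP}}]\label{thm:glue}
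Let $U\subset\R^3$ be an open half-space, a circular cylinder, or the exterior of one, with inner normal $\nu_U$. If $u,v\in BV_{\rm loc}(\R^3)$ are bounded, then $f=u\chi_U+v(1-\chi_U)$ belongs to $BV_{\rm loc}(\R^3)$, and
\[
\nabla f=\nabla u\res U+\nabla v\res(\R^3\setminus\overline U)+(u^{\rm in}-v^{\rm out})\,\nu_U\,\Ha^2\res\partial U,
\]
where $u^{\rm in}$ and $v^{\rm out}$ are the inner and outer traces. On almost every surface in a family of parallel planes or coaxial cylinders, both traces of $u$ equal its restriction. If $u\in BV(\R^3)$, then its traces on any plane are integrable.
\end{theorem}

\subsection{Properties of $\F$}
Define $\alpha_a,\alpha_b,\alpha_d$ by $\sigma_{ij}=\alpha_i+\alpha_j$. By \eqref{eq:triangle},
\[
\alpha_a\ge0,\qquad\alpha_b\ge0,\qquad\alpha_a+\alpha_b>0,\qquad\alpha_d>0.
\]
The surface energy is the measure $\sum_i\alpha_i|\nabla\chi_i|$. Since two of the $\alpha_i$ are positive and $\sum_i\chi_i=1$, it controls all three perimeters.

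The gravitational energy of fluid $i$ has density $w_i(z)=(\rho_i-\rho^0(z))z$. In particular, $w_a=\kappa\max\{-z,0\}$ and $w_b=\kappa\max\{z,0\}$. By \eqref{eq:J} there is a least constant $c\ge0$ such that $w_d+c\ge0$ on $J$, and $c=0$ whenever $\rho_a\le\rho_d\le\rho_b$. From now on we replace $w_d$ by $w_d+c$. This adds $c|E_d|$ to $\F$ and affects none of our assertions. To an admissible configuration we associate the non-negative measure
\begin{equation}\label{eq:mu}
\mu_\E\coloneqq\alpha_a\big(|\nabla\chi_a|-\partial_z\chi_a\big)+\alpha_b\big(|\nabla\chi_b|+\partial_z\chi_b\big)+\alpha_d|\nabla\chi_d|+\sum_iw_i\chi_i\,\Le^3 .
\end{equation}
It vanishes for $\E^0$.

\begin{lemma}\label{lem:measure}
For every admissible configuration, $\F(\E)=\mu_\E(\R^3)$.
\end{lemma}

\begin{proof}
It suffices to show that $\mu_\E(C_R)$ equals the expression in parentheses in \eqref{eq:energy}, plus $c|E_d\cap C_R|$. We may assume that the gravitational energy in $C_R$ is finite. Since $|\partial_z\chi_i(C_R\cap\{|z|<t\})|\le\pi R^2$ for all $t$, the number $\mu_\E(C_R)$ is finite exactly when the surface energy in $C_R$ is finite. In that case almost every vertical line in $C_R$ crosses finitely many interfaces, starts in the bath, and ends in the air. Hence $\partial_z\chi_a(C_R)=\pi R^2=-\partial_z\chi_b(C_R)$. As $\alpha_a+\alpha_b=\sigma_{ab}$, the claim follows.
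\end{proof}

Given a vertical plane $H$, let $\E^\pm$ be the configuration that agrees with $\E$ in $H^\pm$ and is invariant under the reflection across $H$.

\begin{lemma}[Reflection]\label{lem:reflect}
If $\E$ is admissible, then so are $\E^\pm$, and they have no perimeter on $H$. Moreover, $\F(\E^\pm)=2\mu_\E(H^\pm)$ and
\begin{equation}\label{eq:reflect}
\F(\E^+)+\F(\E^-)+2\sum_i\alpha_i|\nabla\chi_i|(H)=2\F(\E).
\end{equation}
\end{lemma}

\begin{proof}
The two traces of $\E^\pm$ on $H$ agree, so by Theorem~\ref{thm:glue} no perimeter is created there. The reflection preserves $z$, and hence each term of \eqref{eq:mu}. Finally, $\nabla\chi_i\res H$ is normal to $H$, so $\partial_z\chi_i\res H=0$ and $\mu_\E(H)=\sum_i\alpha_i|\nabla\chi_i|(H)$.
\end{proof}

\begin{lemma}[Concavity]\label{lem:concave}
The function $e$ is finite, continuous and concave on $[0,\infty)$, with $e(0)=0$. It satisfies
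\begin{equation}\label{eq:lower}
e(V)\ge\alpha_d(36\pi)^{1/3}V^{2/3},
\end{equation}
and $e(u+v)<e(u)+e(v)$ for all $u,v>0$.
\end{lemma}

\begin{proof}
The bound \eqref{eq:lower} follows from $\F(\E)\ge\alpha_dP(E_d)$. Filling a bounded convex set $K\subset\R^2\times J$ with the drop, and leaving $\E^0$ unchanged elsewhere, costs at most a constant times $P(K)+\int_Kw_d$. Thus $e$ is finite, and $e(V)\to0=e(0)$ as $V\to0$.

Let $u,v>0$, and let $\E$ be admissible with $|E_d|=(u+v)/2$. Choose a vertical plane with $|E_d\cap H^+|=u/2$. Then \eqref{eq:reflect} gives $e(u)+e(v)\le2\F(\E)$. So $e$ is midpoint concave. Being bounded below, it is concave and continuous.

Concavity and $e(0)=0$ imply $e(u+v)\le e(u)+e(v)$, with equality only if $e$ is linear on $[0,u+v]$. This is ruled out by \eqref{eq:lower} for small $V$.
\end{proof}

For an open set $U$, let $\E^U$ agree with $\E$ in $U$ and with $\E^0$ elsewhere. The next lemma provides surfaces along which this cut is cheap.

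\begin{lemma}[Cutting]\label{lem:cut}
For every $M>0$ there is a function $\omega$, with $\omega(L)\to0$ as $L\to\infty$, that has the following property. If $\E$ is admissible, $|E_d|\le M$, $\F(\E)\le M$ and $L\ge2$, then there exist $r,t\in(L,L^2)$ such that
\begin{equation}\label{eq:cut}
\F(\E^U)\le\mu_\E(U)+\omega(L)
\end{equation}
whenever $U$ is one of the sets $C_r$, $\{z>t\}$, $\{z<-t\}$, or the exterior of one of them. In particular, for these sets,
\begin{equation}\label{eq:split}
\F(\E)\ge e(|E_d\cap U|)+e(|E_d\setminus U|)-2\omega(L).
\end{equation}
\end{lemma}

\begin{proof}
The set where $\E$ differs from $\E^0$ is $S=E_d\cup S'$, with
\[
S'=(E_a\cap\{z<0\})\cup(E_b\cap\{z>0\}).
\]
By Theorem~\ref{thm:glue}, for almost every $r$ and $t$,
\[
\F(\E^U)\le\mu_\E(U)+2\Big(\sum_i\alpha_i\Big)\Ha^2(S\cap\partial U).
\]
It remains to make the last term small. We know that $\int_{S'}|z|\le M/\kappa$. Therefore $|S\cap\{|z|>L\}|\le M+M/(\kappa L)$, and for a set of $t\in(L,2L)$ of positive measure,
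\[
\Ha^2(S\cap\{|z|=t\})\le\frac1L\Big(M+\frac M{\kappa L}\Big).
\]

To choose $r$, let $\ell(x)$ be the length of the vertical section of $S'$ over $x$. The integral of $|z|$ over this section is at least $\ell(x)^2/4$, so
\begin{equation}\label{eq:ell}
\int_{\R^2}\ell^2\,dx\le\frac{4M}\kappa .
\end{equation}
The Cauchy--Schwarz inequality on each circle $\{|x|=r\}$ yields
\[
\int_0^\infty\Ha^2(S'\cap\partial C_r)^2\,\frac{dr}r\le\frac{8\pi M}\kappa .
\]
Also, $\int_0^\infty\Ha^2(E_d\cap\partial C_r)\,dr\le M$. Hence the mean of $\Ha^2(S\cap\partial C_r)$ with respect to the probability measure $dr/(r\log L)$ on $(L,L^2)$ is at most
\[
\frac M{L\log L}+\Big(\frac{8\pi M}{\kappa\log L}\Big)^{1/2}.
\]
This proves \eqref{eq:cut}. Adding \eqref{eq:cut} for $U$ and for its exterior gives \eqref{eq:split}.
\end{proof}

\section{Minimizers of $\F$}\label{sec:min}

\subsection{Existence of minimizers}
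Strict subadditivity prevents a minimizing sequence from splitting. If $\rho_d$ equals $\rho_a$ or $\rho_b$, the whole drop might still escape vertically, and we treat this case separately.

\begin{theorem}\label{thm:existence}
For every $V>0$ the infimum in \eqref{eq:problem} is attained.
\end{theorem}

\begin{proof}
Let $\E_k$ be a minimizing sequence with drops $D_k$, and fix $M\ge V$ with $\F(\E_k)\le M$. Then $P(D_k)\le M/\alpha_d$.

\smallskip\noindent\emph{Step 1: the drop does not split.}
Tile $\R^3$ by unit cubes $Q$. If $|D_k\cap Q|\le\eta\le\frac12$ for all of them, then the relative isoperimetric inequality gives
\[
V\le\eta^{1/3}\sum_Q|D_k\cap Q|^{2/3}\le C\eta^{1/3}P(D_k).
\]
After horizontal translations we may therefore assume that $|D_k\cap C_2|\ge\eta$ for a fixed $\eta>0$.

Choose $\eps_j\downarrow0$ with $\eps_j<\min\{\eta,V/2\}$. By Lemma~\ref{lem:concave},
\[
\gamma_j\coloneqq\min\{e(v)+e(V-v)-e(V)\colon\eps_j\le v\le V-\eps_j\}>0 .
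\]
Choose $L_j\to\infty$ with $4\omega(L_j)<\gamma_j$, and $k_j\ge j$ such that $\F(\E_k)<e(V)+\gamma_j/2$ for all $k\ge k_j$. For such $k$, apply Lemma~\ref{lem:cut} to $\E_k$ with $L=L_j$. By \eqref{eq:split}, each of the sets $C_r$, $\{z>t\}$, $\{z<-t\}$ contains either less than $\eps_j$ or more than $V-\eps_j$ of the volume of $D_k$. For $C_r\supset C_2$ the second alternative holds.

\smallskip\noindent\emph{Step 2: vertical escape.}
Suppose that for infinitely many $j$ there is a $k\ge k_j$ for which one of the two half-spaces contains more than $V-\eps_j$. We may assume that it is always $U=\{z<-t\}$; the other case is the same with air and bath exchanged. Since $t\to\infty$ and $\int_{D_k}w_d\le M$, we must have $J=\R$ and $\rho_d=\rho_b$.

Let $G$ be the part of $U$ that is not occupied by the bath of $\E_k$. Then $V-\eps_j<|G|<\infty$, and the second term of \eqref{eq:mu} for $\E_k^U$ is $\alpha_b(|\nabla\chi_G|-\partial_z\chi_G)$. Testing against cutoff functions that increase to $1$ and have uniformly small gradients, and using $|G|<\infty$, shows that this measure has mass $\alpha_bP(G)$. Hence
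\[
\F(\E_k)+\omega(L_j)\ge\alpha_bP(G)+\alpha_dP(D_k\cap U)\ge\sigma_{bd}(36\pi)^{1/3}(V-\eps_j)^{2/3}.
\]
In the limit, $e(V)\ge\sigma_{bd}(36\pi)^{1/3}V^{2/3}$. The right hand side is the energy of a round drop submerged in the bath, which is then a minimizer.

\smallskip\noindent\emph{Step 3: compactness.}
In the remaining case, for all large $j$ and all $k\ge k_j$, the drop $D_k$ has volume at most $3\eps_j$ outside the bounded set $C_{L_j^2}\cap\{|z|<L_j^2\}$. For $\phi\in C^1_c(\R^3;[0,1])$, the integrals $\int\phi\,d(\partial_z\chi_i)=-\int\chi_i\,\partial_z\phi$ are bounded independently of the configuration, and they are continuous under $L^1_{\rm loc}$ convergence. It follows from \eqref{eq:mu} that the perimeters of $\E_k$ are locally bounded. A subsequence thus converges in $L^1_{\rm loc}$ to an admissible configuration $\E$, and $|E_d|=V$. By lower semicontinuity, $\int\phi\,d\mu_\E\le\liminf_k\F(\E_k)=e(V)$. Taking the supremum over $\phi$ shows that $\E$ is a minimizer.
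\end{proof}

\subsection{Every minimizer is rotationally symmetric}
Let $O\coloneqq\{z\notin\partial J\}$, an open set of full measure. Given a configuration and a number $\lambda$, define the \emph{pressure} and the \emph{stress} by
\begin{equation}\label{eq:stress}
p\coloneqq(\lambda-c)\chi_d-\rho z,\qquad
\T\coloneqq\sum_i\alpha_i(\Id-\nu_i\otimes\nu_i)\,|\nabla\chi_i|-p\,\Id\,\Le^3 .
\end{equation}
The stress is a measure with values in the symmetric matrices. Its absolutely continuous part is $-p\,\Id\,\Le^3$. For a vector field $X$ with vertical component $X_z$, we consider the signed measure
\[
\tau_X\coloneqq\nabla X:\T+\rho X_z\,\Le^3 .
\]

\begin{lemma}[Balance of forces]\label{lem:balance}
If $\E$ is a minimizer with $|E_d|=V>0$, then there is a $\lambda>0$ such that
\begin{equation}\label{eq:balance}
\tau_X(\R^3)=0\qquad\text{for all }X\in C^1_c(O;\R^3).
\end{equation}
\end{lemma}

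\begin{proof}
The drop has positive and finite volume, so $\chi_d$ is not constant in the open slab $\R^2\times\operatorname{int}J$. Hence there is a field $Y\in C^1_c(O;\R^3)$ with $\int_{E_d}\dive Y=1$. For small $s,t$ the map $\Id+sX+tY$ is a diffeomorphism that preserves admissibility. The energy of the deformed configuration and the volume of its drop are $C^1$ functions of $(s,t)$. At the origin, their derivatives in $s$ are
\[
\sum_i\alpha_i\int\nabla X:(\Id-\nu_i\otimes\nu_i)\,d|\nabla\chi_i|+\int\rho\dive(zX)+c\int_{E_d}\dive X
\qquad\text{and}\qquad\int_{E_d}\dive X .
\]
The Lagrange multiplier rule gives \eqref{eq:balance}, where $\lambda$ is the derivative of the energy in $t$. Using $Y$ alone we find $e(V+t)\le e(V)+\lambda t+o(t)$. If $\lambda\le0$, then the concave function $e$ is bounded above on $[V,\infty)$, contrary to \eqref{eq:lower}.
\end{proof}

The next lemma says that each half of a bisected minimizer is balanced by itself in all directions parallel to the cut.

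\begin{lemma}[No shear across bisecting planes]\label{lem:shear}
Let $\E$ be a minimizer, and let $H$ be a vertical plane that bisects the drop. Then $\E^+$ and $\E^-$ are minimizers, and $|\nabla\chi_i|(H)=0$ for all $i$. Moreover,
\[
\tau_X(H^+)=0
\]
for every $X\in C^1_c(O;\R^3)$ that is tangent to $H$ along $H$.
\end{lemma}

\begin{proof}
The drops of $\E^\pm$ have the same volume as $E_d$, so the first two claims follow from \eqref{eq:reflect}.

Let $\lambda^+$ and $\T^+$ be the multiplier and the stress of $\E^+$. As in the previous proof, there is a field $Y\in C^1_c(O\cap H^+;\R^3)$ with $\int_{E_d}\dive Y=1$. Testing \eqref{eq:balance} with $Y$ for both $\E$ and $\E^+$ gives $\lambda^+=\lambda$. Hence $\T^+=\T$ in $H^+$.

Extend $X|_{H^+}$ to a field $\widetilde X$ that is equivariant under the reflection across $H$. Because $X$ is tangent to $H$, this field is Lipschitz, and it is $C^1$ away from $H$. The mollifications of $\widetilde X$ have uniformly bounded gradients, which converge pointwise away from $H$. Since $|\T^+|(H)=0$, dominated convergence shows that \eqref{eq:balance} holds for $\E^+$ and $\widetilde X$. By symmetry the two half-spaces contribute equally, and the contribution of $H^+$ is $\tau_X(H^+)$.
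\end{proof}

\begin{prop}\label{prop:central}
Let $\E$ be a minimizer whose drop is invariant under the half-turn about a vertical line. Then $\E$ is rotationally symmetric about this line.
\end{prop}

\begin{proof}
Use cylindrical coordinates $(r,\varphi,z)$ about the line, with orthonormal frame $e_r,e_\varphi,e_z$. Put $O'=O\cap\{r>0\}$. Every plane containing the line bisects the drop.

\smallskip\noindent\emph{Step 1: the shear stresses vanish.}
Fix $\varphi_0$ and let $W=O'\cap\{\varphi_0<\varphi<\varphi_0+\pi\}$. Take $X\in C^1_c(W;\R^3)$ with $X\cdot e_\varphi=0$. For each $s\in(\varphi_0,\varphi_0+\pi)$, the half-space $\{s<\varphi<s+\pi\}$ meets $W$ in $W\cap\{\varphi>s\}$, and $X$ is tangent to its boundary. Lemma~\ref{lem:shear} gives $\tau_X(W\cap\{\varphi>s\})=0$. Integrating in $s$, we obtain
\[
\int(\varphi-\varphi_0)\,d\tau_X=0 .
\]
On the other hand, \eqref{eq:balance} for the field $(\varphi-\varphi_0)X$ reads
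\[
\int(\varphi-\varphi_0)\,d\tau_X+\int\frac1r\,X\cdot d(\T e_\varphi)=0 .
\]
So the last integral vanishes. Since $X$ and $\varphi_0$ are arbitrary,
\begin{equation}\label{eq:noshear}
e_r\cdot\T e_\varphi=e_z\cdot\T e_\varphi=0\qquad\text{in }O'.
\end{equation}

\smallskip\noindent\emph{Step 2: the pressure is invariant.}
Apply \eqref{eq:balance} to $X=\psi\,re_\varphi$, where $\psi\in C^1_c(O')$. This field is horizontal, and the gradient of $re_\varphi$ is antisymmetric. Using \eqref{eq:noshear}, we get
\[
0=\int re_\varphi\cdot d(\T\nabla\psi)=\int\partial_\varphi\psi\;d(e_\varphi\cdot\T e_\varphi).
\]
Thus the measure $e_\varphi\cdot\T e_\varphi$ is invariant under rotations in $O'$. So is its absolutely continuous part, which is $-p\,\Le^3$.

\smallskip\noindent\emph{Step 3: the pressure determines the fluids.}
At height $z$, the pressure equals $-\rho_az$ in the air, $-\rho_bz$ in the bath, and $\lambda-c-\rho_dz$ in the drop. These three numbers are distinct for almost every $z$. This is clear if $\rho_d\notin\{\rho_a,\rho_b\}$, and otherwise it holds because $c=0<\lambda$. Hence each $E_i$ coincides, up to a null set, with the set where $p$ equals a given function of $z$. By Step~2 it is invariant under rotations.
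\end{proof}

To return from the reflected configurations to the original one, we must check that the two halves fit together.

\begin{lemma}\label{lem:halves}
Let $\E$ be a minimizer, and let $H$ be a vertical plane that bisects the drop. If $\E^+$ and $\E^-$ are rotationally symmetric, then so is $\E$.
\end{lemma}

\begin{proof}
Say $H=\{x_1=0\}$. The axis of $\E^\pm$ lies in $H$. Otherwise its drop would be invariant under the half-turns about this axis and about its mirror image, and hence under a non-zero translation. This is impossible for a set of positive and finite volume.

There are therefore $q^\pm\in\R$ and measurable functions $u_i^\pm$ with values in $\{0,1\}$ such that
\[
\chi_i(x,z)=u_i^\pm\Big(\sqrt{x_1^2+(x_2-q^\pm)^2},\,z\Big)\qquad\text{in }H^\pm .
\]
As $x_1\to0$, the right hand side converges to $u_i^\pm(|x_2-q^\pm|,z)$ in $L^1_{\rm loc}$ of the variables $(x_2,z)$, as one sees by approximating $u_i^\pm$ with continuous functions. These limits are the traces of $\chi_i$ on $H$. They agree, because $|\nabla\chi_i|(H)=0$:
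\begin{equation}\label{eq:traces}
u_i^+(|x_2-q^+|,z)=u_i^-(|x_2-q^-|,z)\qquad\text{for a.e.\ }(x_2,z).
\end{equation}
For $i=d$ this is the characteristic function of a set of positive area, and the area is finite since $\chi_d\in BV(\R^3)$. The set is symmetric about both lines $\{x_2=q^\pm\}$, which forces $q^+=q^-$. Now \eqref{eq:traces} gives $u_i^+=u_i^-$ for all $i$.
\end{proof}

\begin{theorem}\label{thm:symmetry}
For every $V>0$, every minimizer in \eqref{eq:problem} is rotationally symmetric.
\end{theorem}

\begin{proof}
Suppose first that the minimizer $\E$ is symmetric about a vertical plane $H_1$. Choose a vertical plane $H$ that is orthogonal to $H_1$ and bisects the drop. By Lemma~\ref{lem:shear}, the configurations $\E^\pm$ are minimizers. They are symmetric about both $H$ and $H_1$, and hence invariant under the half-turn about $H\cap H_1$. By Proposition~\ref{prop:central} they are rotationally symmetric, and by Lemma~\ref{lem:halves} so is $\E$.

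For a general minimizer $\E$, choose any vertical plane $H$ that bisects the drop. The first part of the proof applies to the minimizers $\E^\pm$, and Lemma~\ref{lem:halves} again gives the conclusion.
\end{proof}

The following consequence completes the proof of the Main Theorem.

\begin{corol}\label{cor:strict}
The function $e$ is strictly concave.
\end{corol}

\begin{proof}
Suppose that $e$ is affine on $[V-\delta,V+\delta]$, where $0<\delta<V$. Let $\E$ be a minimizer of volume $V$ with axis $\{x=0\}$. Choose $H^-=\{x_1<t\}$ so that $|E_d\cap H^-|=(V+\delta)/2$; then $t>0$. By \eqref{eq:reflect}, $\E^\pm$ are minimizers for their respective volumes. Thus $\E^-$ is rotationally symmetric about an axis $\{x=q\}$. This axis lies in $H$, so $q\ne0$.

In $H^-$ we then have $x^\perp\cdot\nabla_x\chi_d=(x-q)^\perp\cdot\nabla_x\chi_d=0$. The two vector fields are linearly independent away from the plane that contains both axes. On each of the two unbounded wedges into which this plane divides $H^-$, the function $\chi_d$ therefore depends only on $z$. Since $|E_d|<\infty$, it vanishes in $H^-$, a contradiction.
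\end{proof}

\section{Symmetry breaking in wide containers}\label{sec:container}

In this section $J=\R$ and $\rho_a\le\rho_d\le\rho_b$. The fluids fill the container $C_R$, whose wall is \emph{neutral}: it has the same wetting energy with all three of them. The total energy of a partition $\E$ of $C_R$ is then, up to a constant,
\[
\F_R(\E)\coloneqq\mu_\E(C_R).
\]
The amount of liquid in the bath is now fixed as well. It is measured by
\[
m(\E)\coloneqq\int_{C_R}\big(\chi_b-\chi_{\{z<0\}}\big),
\]
which is well defined by \eqref{eq:ell} when the energy and the volume of the drop are finite. A vertical translation by $t$ increases $m$ by $\pi R^2t$, and changes $\F_R$ by
\begin{equation}\label{eq:shift}
t\big(\kappa m(\E)+(\rho_d-\rho_a)|E_d|\big)+\tfrac12\kappa\pi R^2t^2 .
\end{equation}
There is thus no loss of generality in prescribing $m=0$.

Let $e_R(V)$ be the infimum of $\F_R$ under the constraints $|E_d|=V$ and $m(\E)=0$. Let $e_R^{\rm sym}(V)$ be the same infimum over partitions that are rotationally symmetric about the axis of the container.

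\begin{theorem}\label{thm:container}
For every $V>0$,
\[
\limsup_{R\to\infty}e_R(V)\le\tfrac12\,e(2V)<e(V)\le\liminf_{R\to\infty}e_R^{\rm sym}(V).
\]
In particular, if $R$ is large enough, then no minimizer in $C_R$ is rotationally symmetric about the axis of the container.
\end{theorem}

\begin{proof}
The middle inequality is contained in Lemma~\ref{lem:concave}.

\smallskip\noindent\emph{Step 1: half a drop at the wall.}
Apply Lemma~\ref{lem:cut}, with $U=C_r$, to a minimizer of volume $2V$ in $\R^3$. We obtain a configuration $\E$ that equals $\E^0$ outside a cylinder and has $\F(\E)\le e(2V)+\omega(L)$. The volume $v$ of its drop tends to $2V$ as $L\to\infty$. After a horizontal translation, the half-space $H^+=\{x_1>0\}$ contains exactly the volume $V$ of the drop. Given $\eps>0$, Lemma~\ref{lem:reflect} and the continuity of $e$ show that, for large $L$,
\[
\mu_\E(H^+)\le\F(\E)-\tfrac12\,e(2v-2V)\le\tfrac12\,e(2V)+\eps .
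\]
Fix such an $L$, and choose $A$ such that $\E=\E^0$ outside $C_{A/2}$. On $K=\{0<x_1<A,\ |x_2|<A\}$ consider the map
\[
\Psi_R(x_1,x_2,z)=\Big(x_1-\sqrt{R^2-x_2^2},\;x_2,\;z\Big).
\]
For large $R$ it maps $K$ into $C_R$, and the face $\{x_1=0\}$ into the wall. It preserves volume and height, and $\nabla\Psi_R\to\Id$ uniformly on $K$.

Let $\E_R$ be the image of $\E$ in $\Psi_R(K)$, extended by $\E^0$ to the rest of $C_R$. Its drop has volume $V$. By the proof of Lemma~\ref{lem:measure}, $\E$ has finite perimeter in $K$, and so $\F_R(\E_R)\to\mu_\E(H^+)$. The number $m(\E_R)$ does not depend on $R$. A vertical translation of order $R^{-2}$ restores the constraint $m=0$, and by \eqref{eq:shift} it changes the energy by $O(R^{-2})$. Since $\eps$ is arbitrary, the first inequality follows.

\smallskip\noindent\emph{Step 2: symmetric partitions.}
Let $\E$ be a rotationally symmetric partition of $C_R$ with $|E_d|=V$ and $\F_R(\E)\le M\coloneqq e(V)+V$. Put $L=\sqrt{R/2}$. The proof of \eqref{eq:cut} for $U=C_r$ uses only the restriction of $\E$ to $C_{L^2}$. Hence there is an $r\in(L,R/2)$ with
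\[
\F_R(\E)\ge e(|E_d\cap C_r|)-\omega(L).
\]
It remains to show that $|E_d\setminus C_r|\to0$ as $R\to\infty$, uniformly in $\E$.

The perimeter of $E_d$ in $C_R$ is at most $N\coloneqq M/\alpha_d$. The area of the horizontal section of $E_d$ is an integrable function of $z$ with total variation at most $N$, so it is essentially bounded by $N/2$. For large $R$, almost no section can therefore fill the annulus $\{r<|x|<R\}$. Let $Z$ be the set of heights at which the section meets this annulus in positive area. The sections are radial, so for almost every $z\in Z$ the section has relative perimeter at least $2\pi r$. By slicing, the length of $Z$ is at most $N/(2\pi r)$. Thus
\[
|E_d\setminus C_r|\le\frac{N^2}{4\pi L},
\]
and the last inequality of the theorem follows from the continuity of $e$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABV} S.~Alama, L.~Bronsard and S.~Vriend, \emph{The standard lens cluster in $\R^2$ uniquely minimizes relative perimeter}, arXiv:2307.12200.

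\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BET} I.~Blank, A.~Elcrat and R.~Treinen, \emph{The geometry of the triple junction between three fluids in equilibrium}, arXiv:1601.00370.

\bibitem{BN} L.~Bronsard and M.~Novack, \emph{An infinite double bubble theorem}, arXiv:2401.08063.

\bibitem{BCT} A.~Burchard, D.~Carazzato and I.~Topaloglu, \emph{Maximizers of nonlocal interactions of Wasserstein type}, ESAIM Control Optim. Calc. Var. (2024), doi:10.1051/cocv/2024068.

\bibitem{ENS} A.~Elcrat, R.~Neel and D.~Siegel, \emph{Equilibrium configurations for a floating drop}, J. Math. Fluid Mech. \textbf{6} (2004), 405--429.

\bibitem{G} E.~Gonzalez, \emph{Sul problema della goccia appoggiata}, Rend. Sem. Mat. Univ. Padova \textbf{55} (1976), 289--302.

\bibitem{H} M.~Hutchings, \emph{The structure of area-minimizing double bubbles}, J. Geom. Anal. \textbf{7} (1997), 285--304.

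\bibitem{Li} P.-L.~Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem{Lo} O.~Lopes, \emph{Radial symmetry of minimizers for some translation and rotation invariant functionals}, J. Differential Equations \textbf{124} (1996), 378--388.

\bibitem{Mag} F.~Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{Mar} M.~Mari\c{s}, \emph{On the symmetry of minimizers}, Arch. Ration. Mech. Anal. \textbf{192} (2009), 311--330.

\bibitem{Mas} U.~Massari, \emph{The parametric problem of capillarity: the case of two and three fluids}, Ast\'erisque \textbf{118} (1984), 197--203.

\bibitem{MT} M.~Mault and R.~Treinen, \emph{Comparison of the potential energy for different equilibrium configurations of symmetric and asymmetric floating drops}, arXiv:2602.10120.

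\bibitem{T10} R.~Treinen, \emph{A general existence theorem for symmetric floating drops}, Arch. Math. \textbf{94} (2010), 477--488.

\bibitem{T11} R.~Treinen, \emph{On the symmetry of solutions to some floating drop problems}, SIAM J. Math. Anal. \textbf{43} (2011).

\bibitem{W} H.~C.~Wente, \emph{The symmetry of sessile and pendent drops}, Pacific J. Math. \textbf{88} (1980), 387--397.

\end{thebibliography}

\end{document}
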